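\documentclass[leqno,12pt]{article}

\usepackage{amssymb,amsmath,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}

\title{A short proof of Payne's very ampleness theorem for singular
toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Payne proved a strong form of Fujita's very ampleness conjecture for
all projective toric varieties.  We give a short proof of his theorem
in full generality, using Carath\'eodory's theorem and rounding.  The
proof needs no subdivisions and does not assume Fujino's freeness
theorem.  In an appendix, we recover Fujino's theorem from the same
estimates.
\end{abstract}

\section{Introduction}

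Let $L$ be an ample divisor on a smooth complex projective variety $X$
of dimension $n$.  Fujita \cite{Fujita} predicted that the dimension
alone controls how many copies of $L$ must be added to the canonical
divisor to obtain a morphism or an embedding.

\medskip

\noindent \textbf{Fujita's Conjectures} \ \emph{The divisor $K_X + tL$
has no base points once $t \geq n+1$, and it is very ample once
$t \geq n+2$.}

\medskip

On toric varieties, stronger statements hold, whatever the
singularities.  Let $T$ be the torus, and take $K_X$ to be minus the
reduced toric boundary.  The freeness statement is due to Fujino
\cite{Fujino} and is recalled in the Appendix.  The very ampleness
statement, which is our subject, is due to Payne \cite{Payne}.

\begin{theorem}[Payne] \label{Main}
Suppose $X \not\cong \PP^n$ is a projective toric variety of dimension
$n$, and $D, D'$ are $\Q$-Cartier $\Q$-divisors on $X$ whose sum is
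Cartier.  If $K_X \leq D' \leq 0$ and $D$ has degree at least $n+1$ on
every $T$-invariant curve, then $D + D'$ is very ample.
\end{theorem}

Payne's main result is a more general statement about polytopes, in
which $D+D'$ need not be Cartier.  Let $M$ be the character lattice of
$T$ and $N$ its dual.  By a \emph{ray generator} we mean the primitive
vector $v \in N$ on a ray of the fan of $X$, and we write $D_v$ for
the corresponding prime divisor.  An invariant $\Q$-Cartier divisor
$D = \sum d_v D_v$ has the polytope
\[
P_D \ = \ \{ u \in M_\R \mid \pair{u}{v} \geq -d_v
\mbox{ for all ray generators } v \}.
\]
For a maximal cone $\sigma$, let $u_\sigma \in M_\Q$ be the point where
the inequalities with $v \in \sigma$ all become equalities, and put
$P_D^\sigma = P_D - u_\sigma$.  The corresponding data for $D'$ are
written $d'_v$ and $u'_\sigma$.

\begin{theorem}[Payne] \label{Main'}
Suppose $X \not\cong \PP^n$ is a projective toric variety of dimension
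$n$, and $D, D'$ are $T$-invariant $\Q$-Cartier $\Q$-divisors on $X$.
If $K_X \leq D' \leq 0$ and $D$ has degree at least $n+1$ on every
$T$-invariant curve, then for each maximal cone $\sigma$ the set
$P^\sigma_{D+D'} \cap M$ contains $0$ and generates the semigroup
$\sigma^\vee \cap M$.
\end{theorem}

Theorem \ref{Main} follows.  There $D'$ is automatically invariant,
and adding a principal divisor to $D$ makes $D+D'$, and hence $D$,
invariant as well.  For an invariant Cartier divisor, the conclusion
of Theorem \ref{Main'} is the usual criterion for very ampleness
\cite[Section 3.4]{Fulton}.

\medskip

The purpose of this note is to give a simpler proof of Theorem
\ref{Main'}.  Let $p$ be an irreducible element of
$\sigma^\vee \cap M$.  The main idea is to expand the \emph{sum}
$u'_\sigma + p$ in terms of the primitive vectors on the rays of
$\sigma^\vee$, rather than to estimate the two summands separately.
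Unless $p$ is itself one of these vectors, every nonnegative expansion
of the sum has all coefficients at most $1$.  Any expansion with $n$
terms will therefore do, and it does not matter whether $\sigma$ is
simplicial.  We then check the inequalities defining $P_{D+D'}$
directly.  Projective space enters only once, as the sole exception to
an estimate for $u'_\sigma$.

\medskip

Fujita's conjectures for singular toric varieties were studied by
Laterveer \cite{Laterveer}, who read the degrees of $D$ on invariant
curves as edge lengths of $P_D$.  Musta\c{t}\u{a} \cite{Mustata} proved
Theorem \ref{Main} for integral divisors on smooth varieties, and Lin
\cite{Lin} proved the very ampleness conjecture for simplicial
Gorenstein toric varieties of dimension at most six.  Payne's proof
bounds the edge lengths of $P_{D+D'}$ from below.  It uses two
piecewise linear functions $\lambda^{\min}$ and $\lambda^{\max}$ on
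$\sigma^\vee$, the regular subdivision defined by $\lambda^{\max}$, and
Fujino's theorem.  He also reproves Fujino's theorem, with separate
arguments for nonsimplicial cones, singular simplicial cones, smooth
vertices of a simplex, and smooth vertices of other polytopes.  The
proof below dispenses with these functions, the subdivision, and this
division into cases.

Later, Ogata and Zhao \cite{OZ} gave a simple proof in the special case
where $X$ is Gorenstein, $D$ is Cartier, and $D' = K_X$.  It rests on a
normality theorem for multiples of lattice polytopes and on a
characterization of unimodular simplices by interior lattice points.
Gonz\'alez and Zhu \cite{GZ} extended Theorem \ref{Main} to $k$-jet
ampleness, as an application of a criterion that is again built on
$\lambda^{\max}$ and its subdivision.

We use none of these results, but some of our steps have precedents.
Taking a Carath\'eodory expansion and subtracting a generator with a
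large coefficient is a classical device, familiar from Gordan's lemma
and from the monomial Brian\c{c}on--Skoda theorem
\cite[Section 4]{Teissier}.  The case $p = 0$ of Lemma \ref{subtract},
and the step along an edge that opens the proof of Lemma \ref{edges},
both occur in the appendix of \cite{Payne}.  What we believe to be new
is the application of this device to $u'_\sigma + p$, together with
the uniform treatment of the extremal case in the Proposition.

\medskip

\noindent \textbf{Example} \ Consider the Ewald--Wessels simplex, with
vertices $0$, $u_1 = (1,0,0)$, $u_2 = (0,1,0)$, and $u_3 = (1,1,2)$ in
$\Z^3$ (see \cite{EW}, \cite{Payne}, \cite{OZ}).  Let $P_D$ be $t$ times
this simplex, let $\sigma$ correspond to the vertex $0$, and take
$D' = K_X$, so that $u'_\sigma = (1,1,1)$.  Apart from the $u_i$, the
only irreducible element of $\sigma^\vee \cap M$ is $p = (1,1,1)$, and
\[
u'_\sigma + p \ = \ u_1 + u_2 + u_3.
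\]
So the bound $1$ on the coefficients is attained.  The facet opposite
$0$ imposes the inequality $2x + 2y - z \leq 2t-1$ on $P_{D+D'}$, and
the left side equals $6$ at $u'_\sigma + p$.  Thus $p$ belongs to
$P^\sigma_{D+D'}$ for $t = 4 = n+1$, but not for $t = 3$.

\section{Preliminaries}

In this section $X$ is a projective toric variety of dimension $n$, and
$D, D'$ are invariant $\Q$-Cartier divisors.  We assume that
$K_X \leq D' \leq 0$ and that $D \cdot C \geq t$ for all invariant
curves $C$, where $t > 0$ is fixed.

The only toric input is the standard dictionary for ample divisors
\cite[Section 6.2, Proposition 6.3.8, Theorem 6.3.13]{CLS}, applied to
a Cartier multiple of $D$.  It says that $D$ is ample, that the fan of
$X$ is the normal fan of $P_D$, with $\sigma$ corresponding to the
vertex $u_\sigma$, and that the lattice lengths of the edges of $P_D$
are the numbers $D \cdot C$.  Thus each edge of $P_D$ has the form
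$[x, x+su]$, with $u \in M$ primitive and $s \geq t$.

Fix a maximal cone $\sigma$.  Adding $\sum \pair{u_\sigma}{v} D_v$ to
$D$ changes neither $P^\sigma_{D+D'}$ nor the degrees of $D$, so we
assume $u_\sigma = 0$.  Then $0$ is a vertex of $P_D$, and $P_D$ spans
the cone $\sigma^\vee$.  Put $S = \sigma^\vee \cap M$ and
$w = u'_\sigma$.  The hypothesis on $D'$ gives
\begin{equation} \label{w}
0 \ \leq \ \pair{w}{v} \ \leq \ 1
\quad \mbox{for every ray generator } v \in \sigma.
\end{equation}
We call the primitive vectors on the rays of $\sigma^\vee$ \emph{edge
vectors}.  For $p \in S$, the point $w+p$ lies in $\sigma^\vee$, so
Carath\'eodory's theorem provides an expansion
\begin{equation} \label{expansion}
w + p \ = \ a_1 u_1 + \cdots + a_n u_n, \qquad a_i \geq 0,
\end{equation}
in which $u_1, \ldots, u_n$ are linearly independent edge vectors,
depending on $p$.

\begin{lemma} \label{subtract}
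If $a_i > 1$ in {\rm (\ref{expansion})}, then $p - u_i \in S$.
\end{lemma}

Proof.  We show that $\pair{p-u_i}{v} \geq 0$ for each ray generator
$v \in \sigma$.  This is clear if $\pair{u_i}{v} = 0$.  Otherwise
$\pair{u_i}{v} > 0$, and (\ref{w}) and (\ref{expansion}) give
\[
\pair{p-u_i}{v} \ \geq \ (a_i - 1)\pair{u_i}{v} - \pair{w}{v} \ > \ -1.
\]
The left side is an integer, so it is nonnegative. \hfill $\Box$

\medskip

Now fix a ray generator $v_0 \notin \sigma$, and set
\[
\ell(u) = -\pair{u}{v_0}, \qquad d = d_{v_0}, \qquad
h = \lfloor d/t \rfloor .
\]
The linear function $\ell$ takes integer values on $M$.  Its maximum
on $P_D$ is $d$, attained along a facet that does not contain the
vertex $0$.

\begin{lemma} \label{edges}
We have $h \geq 1$, and $\ell(u) \leq h$ for every edge vector $u$.  If
$\ell(u) = h$, then $(d/h)u \in P_D$.
\end{lemma}

Proof.  If $x$ is a vertex of $P_D$ with $\ell(x) < d$, then $\ell$
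increases along some edge leaving $x$.  The increase is a positive
integer times the lattice length of that edge, so $\ell(x) \leq d-t$.
For $x = 0$ this gives $h \geq 1$.

Let $u$ be an edge vector, and let $[0, su]$ be the corresponding edge,
so $s \geq t$.  Since $tu \in P_D$, the integer $\ell(u)$ is at most
$d/t$, hence at most $h$.  If $\ell(u) = h$, then the vertex $su$ has
$\ell(su) \geq th > d-t$.  By the first paragraph $\ell(su) = d$, that
is, $s = d/h$. \hfill $\Box$

\bigskip

\noindent \textbf{Proposition} \ \emph{If $X \not\cong \PP^n$, then
$\ell(w) \leq nh - 1$.}

\medskip

Proof.  Suppose $\ell(w) > nh-1$.  Write $w = \sum a_i u_i$ as in
(\ref{expansion}), with $p = 0$.  Since $-u_i \notin S$, Lemma
\ref{subtract} gives $a_i \leq 1$ for all $i$.  Each of the $n$ terms
of $\ell(w) = \sum a_i \ell(u_i)$ is then at most $h$, so each of them
exceeds $h-1 \geq 0$.  This forces $\ell(u_i) = h$ for all $i$.  It
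follows that $\sum a_i > n - 1/h \geq n-1$, and therefore
\begin{equation} \label{pairs}
a_i + a_j \ > \ 1 \quad \mbox{whenever } i \neq j.
\end{equation}

Let $e_1, \ldots, e_n$ be the basis of $N_\Q$ dual to
$u_1, \ldots, u_n$.  A ray generator $v \in \sigma$ has nonnegative
integer coordinates $m_i = \pair{u_i}{v}$ in this basis, and
$\sum a_i m_i \leq 1$ by (\ref{w}).  By (\ref{pairs}), only one $m_i$
is nonzero, and it must equal $1$ if $a_i > 1/2$.  Since $\sigma$ has
dimension $n$, its rays are exactly those through $e_1, \ldots, e_n$.
So $u_1, \ldots, u_n$ span the cone $\sigma^\vee$, and $e_i \in N$
whenever $a_i > 1/2$.  By (\ref{pairs}) again, we may renumber so that
$e_2, \ldots, e_n \in N$.  As $u_1$ is primitive, some $y \in N$ has
$\pair{u_1}{y} = 1$, and then
$e_1 = y - \sum_{i \geq 2} \pair{u_i}{y} e_i$ lies in $N$ too.  Hence
$u_1, \ldots, u_n$ is a basis of the lattice $M$.

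Finally,
\[
P_D \ \subseteq \ \{ u \in \sigma^\vee \mid \ell(u) \leq d \}
\ = \ (d/h) \, \conv \{ 0, u_1, \ldots, u_n \},
\]
and Lemma \ref{edges} gives the opposite inclusion.  So $P_D$ is a
dilate of a unimodular simplex, and its normal fan is the fan of
$\PP^n$. \hfill $\Box$

\section{Proof of Theorem 2}

Keep the notation of Section 2, with $t = n+1$.  The semigroup $S$ is
generated by its irreducible elements, that is, the nonzero elements
that are not sums of two nonzero elements.  Since
$P^\sigma_{D+D'} = P_{D+D'} - w$ is contained in $\sigma^\vee$, it is
enough to show that $w + p \in P_{D+D'}$ whenever $p \in S$ is zero or
irreducible.

The inequalities of $P_{D+D'}$ indexed by ray generators in $\sigma$
hold at $w+p$ because $p \in \sigma^\vee$.  For a ray generator
$v_0 \notin \sigma$, the inequality to be checked is
$\ell(w+p) \leq d + d'_{v_0}$.  Expand $w+p$ as in (\ref{expansion}).
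If all $a_i \leq 1$, then Lemma \ref{edges} gives
\[
\ell(w+p) \ \leq \ nh \ \leq \ (n+1)h - 1.
\]
If some $a_i > 1$, then $p - u_i \in S$ by Lemma \ref{subtract}.  So
$p$ is nonzero, and $p = u_i$ by irreducibility.  The Proposition and
Lemma \ref{edges} now give
\[
\ell(w+p) \ = \ \ell(w) + \ell(u_i) \ \leq \ (n+1)h - 1.
\]
In both cases we are done, because $(n+1)h \leq d$ and
$-1 \leq d'_{v_0}$. \hfill $\Box$

\section{Appendix: Fujino's theorem and higher jets}

The Proposition already contains the freeness counterpart of Theorem
\ref{Main'}.  We state it in the form called Fujino's Theorem$^+$ in
\cite{Payne}.

\medskip

\noindent \textbf{Fujino's Theorem} \ \emph{Suppose $X \not\cong \PP^n$
is a projective toric variety of dimension $n$, and $D, D'$ are
$\Q$-Cartier $\Q$-divisors on $X$.  If $K_X \leq D' \leq 0$ and $D$ has
degree at least $n$ on every $T$-invariant curve, then $D+D'$ is nef.}

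\medskip

Proof.  Replace $D$ by a $\Q$-linearly equivalent invariant divisor,
and apply Section 2 with $t = n$.  For each $v_0 \notin \sigma$, the
Proposition gives $\ell(w) \leq nh-1 \leq d + d'_{v_0}$.  Hence
$0 \in P^\sigma_{D+D'}$ for every maximal cone $\sigma$.  This says
that each positive Cartier multiple of $D+D'$ is basepoint free
\cite[Section 3.4]{Fulton}. \hfill $\Box$

\medskip

Applying Lemma \ref{subtract} repeatedly gives a statement that
includes both theorems, as the cases $k = 0$ and $k = 1$.

\begin{theorem} \label{jets}
In the hypotheses of Theorem {\rm \ref{Main'}}, replace $n+1$ by $n+k$,
where $k \geq 0$ is an integer.  Then $P^\sigma_{D+D'}$ contains every
element of $\sigma^\vee \cap M$ that is not a sum of $k+1$ nonzero
elements of this semigroup.
\end{theorem}

Proof.  Take $t = n+k$ and fix $v_0 \notin \sigma$.  We show by
induction on $j \geq 0$ that
\[
\ell(w+p) \ \leq \ (n+j)h - 1
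\]
whenever $p \in S$ is not a sum of $j+1$ nonzero elements.  For $j = 0$
we have $p = 0$, and this is the Proposition.  For $j \geq 1$, consider
(\ref{expansion}).  If all $a_i \leq 1$, then
$\ell(w+p) \leq nh \leq (n+j)h-1$.  Otherwise some $p - u_i$ lies in
$S$, and it is not a sum of $j$ nonzero elements.  The claim then
follows from the inductive hypothesis and $\ell(u_i) \leq h$.  Taking
$j = k$ gives $\ell(w+p) \leq d + d'_{v_0}$, as needed. \hfill $\Box$

\medskip

Remark.  When $D+D'$ is Cartier, Theorem \ref{jets} says that its
sections generate $k$-jets at each $T$-fixed point.  This is part of
the theorem of Gonz\'alez and Zhu \cite{GZ}, who also treat jets at
several points simultaneously.

\end{document}
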